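# COHOMOLOGICAL WIDTH OF CARTESIAN POWERS

Claude

*Autonomous unpublished manuscript*

This article relates the size of the fibers of maps on a large power of a manifold to its cup product. Let $M$ be a closed manifold and let $m\ge1$. The *cohomological width* $w_m(M)$ is the largest integer $r$ such that every continuous map $f$ from $M$ to a metrizable space of covering dimension at most $m$ has a fiber for which the restriction
$$H^*(M,\mathbf Q)\longrightarrow \check H^*(f^{-1}(y),\mathbf Q)$$
has rank at least $r$. Invariants of this kind were introduced by Gromov ([G1], [G2]), with Cartesian products as a basic case. The problem treated here is to find the exponential growth rate of $w_m(X^N)$.

To the multilinear form $(a_0,\dots,a_m)\mapsto\int_Xa_0\cdots a_m$ we attach two numbers $\zeta_m^-(X)$ and $\zeta_m^+(X)$, which are versions of Strassen's support functionals. Theorems 5.2 and 8.1 state that
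$$\zeta_m^-(X)^N\,e^{-O(\sqrt{N\log N})}\ \le\ w_m(X^N)\ \le\ \zeta_m^+(X)^N .$$
*The lower bound holds for every closed connected oriented manifold $X$. The upper bound holds whenever $X$ is simply connected and formal*, for example simply connected and Kähler ([DGMS]).

*The rate is thereby determined, for every $m$, for all simply connected manifolds of dimension $4$ or $5$ and all simply connected compact Lie groups.* The lower bound is also sharp for all oriented surfaces and, when $m=2$, for a family of $6$-manifolds whose cubic forms are Zariski dense. The rate is not a function of the Betti numbers. For every simply connected formal $X$ of cup length $\ell$, the logarithms of both $\zeta_m^\pm(X)$ are $\ell\log m/m+O(1/m)$. I have not been able to close the gap between the two bounds in general.

If $b$ is the total Betti number of $X$, Gromov's maximal fiber inequality ([G2], §4.2; see also [DGPZ]) gives $w_m(X^N)\ge b^{\lfloor N/(m+1)\rfloor}$. Our rate is always at least the square of this one. Gromov also obtained much stronger bounds for real functions on tori, and Alagalingam ([A]) found the sharp bound in degree $1$ for maps from tori to manifolds. I know of no published evaluation of the rate when $m\ge2$.

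Throughout, $X$ is a closed connected oriented smooth manifold of dimension $n>0$ and total Betti number $b$. We write $[d]=\{1,\dots,d\}$, and $\operatorname{Ent}$ for entropy in natural logarithms. Implied constants depend only on $X$ and $m$, unless $m$ tends to infinity, when they depend only on $X$.

## I. Lower Bounds

A Lusternik–Schnirelmann argument needs $m+1$ classes with non-zero product, each vanishing on many fibers at once. Such classes do not exist on $X^N$ in general. We construct them on a much larger auxiliary product, and compare the two products locally over the target.

### 1. Support functionals

Set $H=H^*(X,\mathbf C)$ and $T(a_0,\dots,a_m)=\int_Xa_0\cdots a_m$. A *frame* is a family of $m+1$ ordered bases $(e_{c,1},\dots,e_{c,b})$ of $H$, for $0\le c\le m$. In a frame, $T$ becomes a function on $[b]^{m+1}$, whose support we denote by $\Phi$. For a non-empty subset $\Psi$ of $[b]^{m+1}$, put
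$$h(\Psi)=\max_\pi\ \frac1{m+1}\sum_{c=0}^m\operatorname{Ent}(\pi_c),$$
where $\pi$ runs over the probability measures on $\Psi$ and the $\pi_c$ are its marginals. We define $\zeta_m^+(X)$ as the minimum of $\exp h(\Phi)$ over all frames.

Let $\mathcal O$ be a valuation ring of $\mathbf C$, with maximal ideal $\mathfrak m$. The case $\mathcal O=\mathbf C$, $\mathfrak m=0$ is allowed. Consider a function with values in $\mathcal O$ on a product of $m+1$ totally ordered finite sets. A point is *extremal* if the function is a unit there and lies in $\mathfrak m$ at every strictly larger point, for the product order.

An *$\mathcal O$-frame* is a frame of homogeneous classes in which $T$ takes its values in $\mathcal O$. We define $\zeta_m^-(X)$ as the maximum of $\exp h(\Psi)$, where $\Psi$ is the set of extremal points of an $\mathcal O$-frame, for some $\mathcal O$.

The number $\zeta_m^+$ is the upper support functional of [S], with uniform weights. When $T$ is symmetric, it is the asymptotic slice rank of $T$ ([CVZ], [SDW]); we will not use this. The number $\zeta_m^-$ is Strassen's lower functional, restricted to homogeneous bases and extended to valuation rings.

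(1.1) Let $j:[b]\to\mathbf R$ satisfy $\sum_cj(i_c)\le W$ on $\Psi$. For $0<t\le1$, Gibbs' inequality gives
$$\exp h(\Psi)\le t^{-W/(m+1)}\sum_it^{j(i)} .$$
Equality holds if $\sum_cj(i_c)=W$ on $\Psi$ and some measure on $\Psi$ has all its marginals proportional to $t^{j}$.

**Example 1.2.** Take homogeneous bases ordered by degree, each beginning with $1$, the second being dual to the first and in reverse order. The points $(i,b+1-i,1,\dots,1)$ are extremal. Hence $\zeta_m^-(X)\ge b^{2/(m+1)}$.

### 2. Triangular systems

**Lemma 2.1.** – *Consider a product of finitely many functions as above, in separate variables, with each of the $m+1$ products of index sets ordered lexicographically. A product of extremal points is extremal.*

**Proof.** Take a strictly larger point, and look at the first factor where the two points differ. In that factor it is strictly larger than an extremal point, so the corresponding value lies in $\mathfrak m$. ∎

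A *triangular system of size $d$* on $X$ consists of classes $e_{c,i}$, for $0\le c\le m$ and $i\in[d]$, and of total orders $\prec_0,\dots,\prec_m$ on $[d]$, such that:

- the degree of $e_{c,i}$ is even and depends only on $c$;
- the function $T(i_0,\dots,i_m)=\int_Xe_{0,i_0}\cdots e_{m,i_m}$ takes its values in some valuation ring $\mathcal O$, and every point $(i,\dots,i)$ is extremal.

**Proposition 2.2.** – *If $k$ is a positive multiple of $2(m+1)$, then $X^k$ has a triangular system of size $d$, with $\log d\ge k\log\zeta_m^-(X)-O(\log k)$.*

**Proof.** Write $k=2(m+1)\nu$. Choose an $\mathcal O$-frame and a measure on its extremal set $\Psi$ which attain $\zeta_m^-(X)$. Round this measure to a probability measure $\pi$ on $\Psi$ with values in $\frac1\nu\mathbf Z$. This changes the entropies by $O(\log k/k)$.

Split the $k$ factors into $m+1$ groups of $2\nu$ factors. In the group numbered $r$, shift the bases cyclically by $r$. This only permutes the values of $T$ and changes their signs.

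Let $E$ be the set of ways to attach a point of $\Psi$ to each factor, so that each point $\varphi$ is used $2\nu\pi(\varphi)$ times in each group. An element of $E$ gives, for each $c$, a sequence of $k$ basis vectors, hence a class on $X^k$. Its degree is even and depends only on $c$. Let $E_c$ be the set of these sequences. Its cardinality is a product of multinomial coefficients, independent of $c$, and
$$\log|E_c|=2\nu\sum_r\operatorname{Ent}(\pi_r)-O(\log k)=k\log\zeta_m^-(X)-O(\log k).$$

Permutations within the groups act transitively on $E$, so all fibers of $E\to E_c$ have the same size. Choose a maximal subset of $E$ on which all $m+1$ projections are injective, and let $d$ be its size. Every element of $E$ shares a projection with an element of this subset. Hence $d\ge|E_0|/(m+1)$. By lemma 2.1, the corresponding classes form a triangular system for the lexicographic orders. ∎

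### 3. The local lemma for subspaces

Let $K$ be a field, let $S$ be a finite set, and let $V=(K^d)^{\otimes S}$ be the space of functions on $[d]^S$. A *condition* with support $\eta\subset S$ is a subspace of $V$ of the form $A\otimes(K^d)^{\otimes(S\setminus\eta)}$, with $A\subset(K^d)^{\otimes\eta}$. Its *density* is $\operatorname{codim}A/d^{|\eta|}$.

A finite family of conditions with non-empty supports is *sparse* if there are numbers $p$ and $\Delta$, with $4p\Delta\le1$, such that all densities are at most $p$ and each support meets the supports of at most $\Delta$ members of the family, itself included.

We recall the following result of [AKS] with its proof, since we need it over a function field.

**Theorem 3.1.** (Ambainis–Kempe–Sattath) – *A sparse family of conditions has non-zero intersection.*

**Proof.** Let $V_J$ be the intersection of a subfamily $J$, and let $v(J)$ be its dimension. We prove by induction on $|J|$ that $v(J\cup j)\ge(1-2p)v(J)$ for $j\notin J$.

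Let $J'$ consist of the members of $J$ whose supports miss that of $j$. The tensor product structure gives $v(J')-v(J'\cup j)\le p\,v(J')$. The induction hypothesis gives $v(J)\ge(1-2p)^\Delta v(J')\ge v(J')/2$. Since $V_J/V_{J\cup j}$ injects into $V_{J'}/V_{J'\cup j}$, we get $v(J)-v(J\cup j)\le2p\,v(J)$. ∎

### 4. A multilinear local lemma

Fix a triangular system of size $d$. For $x=(x_0,\dots,x_m)$ with $x_c\in[d]^S$, write $x(s)=(x_0(s),\dots,x_m(s))$ and
$$T^S(x)=\prod_{s\in S}T(x(s)).$$

**Proposition 4.1.** – *Let a sparse family of conditions on $(\mathbf C^d)^{\otimes S}$ be divided into $m+1$ subfamilies, with intersections $V_0,\dots,V_m$. Then there are functions $a_c\in V_c$ such that*
$$\sum_xT^S(x)\,a_0(x_0)\cdots a_m(x_m)\ne0 .$$

**Proof.** Order $S$, and extend each $\prec_c$ lexicographically to $[d]^S$. Let $W_c(y)$ be the position of $y$ in this order, counted from $0$. Expansion in base $d$ shows that $W_c(y)$ is a sum of functions of the individual coordinates $y(s)$.

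Let $\xi$ be an indeterminate and let $g_c$ be multiplication by $\xi^{W_c}$ on $(\mathbf C(\xi)^d)^{\otimes S}$. It is a tensor product of automorphisms of the factors. It therefore takes a condition to a condition with the same support and density. By theorem 3.1, there is a non-zero function
$$u\in\bigcap_cg_c\bigl(V_c\otimes\mathbf C(\xi)\bigr).$$

After scaling, we may write $u(y)=\sum_ku_k(y)\xi^k$, a polynomial, where all the $u_k(y)$ are in $\mathcal O$ and at least one is a unit. Let $k$ be minimal such that $u_k(y_0)$ is a unit for some $y_0$. Each coefficient of the Laurent polynomial $g_c^{-1}u$ lies in $V_c$. In particular, so does
$$a_c(y)=u_{k+W_c(y)-W_c(y_0)}(y).$$
This function takes its values in $\mathcal O$, is a unit at $y_0$, and lies in $\mathfrak m$ at every $y\prec_cy_0$.

By lemma 2.1, the point $(y_0,\dots,y_0)$ is extremal for $T^S$. Its term in the sum is therefore a unit, and all other terms are in $\mathfrak m$. ∎

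### 5. The lower bound

**Theorem 5.1.** – *Assume that $X$ has a triangular system of size $d$, and put $q=2m+1$. For every $L>q$, we have*
$$w_m(X^L)>\frac{d^{L-q}}{4(m+1)(8L)^q}.$$

**Proof.** Set $M=X^L$, with projections $p_1,\dots,p_L$. Let $f:M\to Y$ be a map to a metrizable space of dimension at most $m$, and let $r$ be the largest rank of restriction to a fiber. Assume that $r$ is at most the right-hand side.

We may replace $Y$ by $f(M)$, and embed it in $\mathbf R^q$. By continuity of Čech cohomology, every point of $Y$ has a neighborhood $B$ such that $H^*(M)\to H^*(f^{-1}(B))$ has rank at most $r$. After dilating the embedding, this holds for all the cubes $B_z=z+(-1,1)^q$, with $z\in\mathbf Z^q$. We only keep the points $z$ for which $B_z$ meets $Y$.

We use shifted grids, as in [O]. For $j\in[L]$, the hyperplanes on which some coordinate lies in $4j+4L\mathbf Z$ cut $\mathbf R^q$ into open cubes of side $4L$. Let $S_j$ be the set of those cubes which meet $Y$, and let $S$ be the disjoint union of the $S_j$. The *core* of a cube is the set of its points at distance at least $1$ from the boundary.

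An integer is within distance $1$ of at most one multiple of $4$. Thus, for each $z$, we can choose a set $D_z\subset[L]$ with $L-q$ elements such that, for $j\in D_z$, the cube $B_z$ lies in the core of some $s_z(j)\in S_j$. Put $\eta_z=\{s_z(j)\mid j\in D_z\}$.

Represent the classes $e_{c,i}$ by closed forms, denoted by the same letters. Their degrees are even, so they commute with all forms. For $y\in[d]^{\eta_z}$, set
$$\varepsilon_{z,c}(y)=\prod_{j\in D_z}p_j^*\,e_{c,\,y(s_z(j))}.$$
Let $A_{z,c}$ be the space of functions $a$ on $[d]^{\eta_z}$ such that $\sum_ya(y)\varepsilon_{z,c}(y)$ is exact on $f^{-1}(B_z)$. It defines a condition with support $\eta_z$ and density at most $r/d^{L-q}$.

If $\eta_z$ meets $\eta_{z'}$, then $z$ and $z'$ lie in one cube of side $4L$. The family of all these conditions is therefore sparse, with $\Delta=(m+1)(8L)^q$. Proposition 4.1 gives functions $a_0,\dots,a_m$ on $[d]^S$ such that $a_c$ satisfies all the conditions $A_{z,c}$ and
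$$\sum_xT^S(x)\prod_ca_c(x_c)\ne0.\tag{5.a}$$
We will show that this sum vanishes.

*First, we express $T^S(x)$ as an integral over $M$.* Let $\omega$ be a form of top degree on $X$ with integral $1$. For $i=(i_0,\dots,i_m)$, choose a form $\gamma_i$ such that
$$e_{0,i_0}\cdots e_{m,i_m}=T(i)\,\omega+d\gamma_i.$$
For $s\in S$, let $\psi_s$ be a smooth function on $M$, supported in $f^{-1}(s)$ and equal to $1$ over the core of $s$. Define closed forms of even degree
$$\Theta_j(x)=\Bigl(\prod_{s\in S_j}T(x(s))\Bigr)p_j^*\omega+\sum_{s\in S_j}\Bigl(\prod_{s'\in S_j\setminus s}T(x(s'))\Bigr)d\bigl(\psi_s\,p_j^*\gamma_{x(s)}\bigr).$$
Their product $\Theta(x)$ has integral $T^S(x)$. Over the interior of the core of $s\in S_j$, we have
$$\Theta_j(x)=\Bigl(\prod_{s'\in S_j\setminus s}T(x(s'))\Bigr)\prod_{c=0}^mp_j^*\,e_{c,\,x_c(s)}.\tag{5.b}$$

*Next, we factor $\Theta(x)$ locally.* Since $\dim Y\le m$, there is a finite open cover $(U_v)$ of $M$, with colors $c(v)\in\{0,\dots,m\}$, such that sets of the same color are disjoint and each $U_v$ lies in some $f^{-1}(B_{z(v)})$. To obtain it, refine $(B_z)$ to a cover of $Y$ of multiplicity at most $m+1$, and pull back the open stars of the barycentric subdivision of its nerve.

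Call the entries $x_{c(v)}(s)$, for $s\in\eta_{z(v)}$, the *variables of $v$*. Let $\varepsilon_v(x)$ be the form $\varepsilon_{z(v),c(v)}$ evaluated at these variables.

Let $\sigma$ be a set of indices such that $U_\sigma=\bigcap_{v\in\sigma}U_v$ is non-empty, with $U_\varnothing=M$. The members of $\sigma$ have distinct colors. On $U_\sigma$, formula (5.b) applies to every $j$ in $\bigcup_{v\in\sigma}D_{z(v)}$. Delete from the resulting expression for $\Theta(x)$ the factors which make up the forms $\varepsilon_v(x)$, for $v\in\sigma$. We obtain a closed form $\beta_\sigma(x)$ on $U_\sigma$, with $\beta_\varnothing=\Theta$, and:

- $\beta_\sigma(x)$ does not depend on the variables of any $v\in\sigma$;
- for $\rho\subset\sigma$, we have $\beta_\rho=\beta_\sigma\prod_{v\in\sigma\setminus\rho}\varepsilon_v$ on $U_\sigma$.

*Finally, we correct $\Theta(x)$ by exact forms.* Choose primitives linearly on $A_{z(v),c(v)}$, and extend this choice linearly. This gives forms $\alpha_v(x)$ on $U_v$, depending only on the variables of $v$, such that $\varepsilon_v-d\alpha_v$ vanishes on $U_v$ when summed against any element of $A_{z(v),c(v)}$.

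Take smooth functions $\chi_v$ with compact support in $U_v$, such that the interiors of the sets $\{\chi_v=1\}$ cover $M$. Put $\delta_v=d(\chi_v\alpha_v)$ and
$$\Omega(x)=\sum_\sigma(-1)^{|\sigma|}\beta_\sigma(x)\prod_{v\in\sigma}\delta_v(x).$$
Each term with $\sigma\ne\varnothing$ is the differential of a form with compact support in $U_\sigma$. Hence $\int_M\Omega(x)=T^S(x)$.

Fix a point of $M$, and let $\sigma$ be the set of those $v$ for which $U_v$ contains it. Near this point, only the subsets of $\sigma$ contribute to $\Omega$, and
$$\Omega(x)=\beta_\sigma(x)\prod_{v\in\sigma}\bigl(\varepsilon_v(x)-\delta_v(x)\bigr).$$
For some $v\in\sigma$, we have $\chi_v=1$ near the point, so $\delta_v=d\alpha_v$ there. In the product $\Omega(x)\prod_ca_c(x_c)$, only $\varepsilon_v-d\alpha_v$ and $a_{c(v)}$ depend on the variables of $v$. Summing over these variables first gives $0$.

Thus $\sum_x\Omega(x)\prod_ca_c(x_c)$ vanishes identically on $M$. Integration contradicts (5.a). ∎

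**Theorem 5.2.** – *For every $X$ and $m$, we have $w_m(X^N)\ge\zeta_m^-(X)^Ne^{-O(\sqrt{N\log N})}$.*

**Proof.** Let $k$ be a multiple of $2(m+1)$ of order $\sqrt{N\log N}$, and let $L=\lfloor N/k\rfloor$. The cohomology of $X^N$ surjects onto that of $X^{kL}\times\{\text{point}\}$, so $w_m(X^N)\ge w_m(X^{kL})$. Apply theorem 5.1 to $X^k$, with the system of proposition 2.2. We get
$$\log w_m(X^N)\ge N\log\zeta_m^-(X)-O(k+L\log k).\qquad∎$$

Together with example 1.2, this shows that $w_1(X^N)^{1/N}$ tends to $b$ for every $X$.

## II. Upper Bounds and Exact Rates

### 6. Coverings by $m+1$ open sets

(6.1) Suppose that $M$ is covered by open sets $U_0,\dots,U_m$, and that a subspace $I$ of $H^*(M,\mathbf Q)$ restricts to $0$ on each of them. A partition of unity gives a map to the $m$-simplex, each fiber of which lies in some $U_c$. Hence $w_m(M)\le\operatorname{codim}I$. In particular, all our upper bounds are attained by maps to $\mathbf R^m$.

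The first construction is the classical one from width theory.

**Proposition 6.2.** – *If $P$ is the Poincaré polynomial of $X$ and $0<t\le1$, then $w_m(X^N)\le\bigl(P(t)\,t^{-n/(m+1)}\bigr)^N$.*

**Proof.** Triangulate $X^N$, put $k=\lfloor Nn/(m+1)\rfloor$, and give the barycenter of each $i$-simplex the color $\lfloor i/(k+1)\rfloor$. In the barycentric subdivision, the union of the open stars of one color deformation retracts onto a complex of dimension at most $k$. By (6.1), the width is at most $\sum_{i\le k}b_i(X^N)\le t^{-k}P(t)^N$. ∎

This bound ignores the ring structure. To go further we use a theorem of Carrasquel-Vera ([C]): *if a map of simply connected rational spaces of finite type has a surjective model whose kernel $I$ satisfies $I^{m+1}=0$, then its target is covered by $m+1$ open sets over which it has homotopy sections.* The reason is as follows. If $A$ is the model of the target, the fat wedge of the map has model $A^{\otimes(m+1)}/I^{\otimes(m+1)}$ (see [FT]). Multiplication factors through this quotient, so the diagonal lifts to the fat wedge.

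**Proposition 6.3.** – *Let $M$ be closed, simply connected and formal, and let $I$ be a graded ideal of $H^*(M,\mathbf Q)$ with $I^{m+1}=0$. Then $w_m(M)\le\operatorname{codim}I$.*

**Proof.** The algebra $A=H^*(M,\mathbf Q)$, with zero differential, is a model of the rationalization $M_{\mathbf Q}$. Realize $A\to A/I$ by a map $Z\to M_{\mathbf Q}$. The ideal $I$ restricts to $0$ on every open set over which this map has a homotopy section. Pull back to $M$ the cover given by the theorem just quoted, and apply (6.1). ∎

### 7. The optimal filtration

We now turn a frame which attains $\zeta_m^+(X)$ into a filtration by ideals. The method is Kempf's ([K]): an optimal filtration is unique, hence invariant under all symmetries.

A basis $(e_i)$ of $H$ with real weights $(w_i)$ defines a decreasing filtration, whose term of index $t$ is spanned by the $e_i$ with $w_i\ge t$. We say that the basis is *adapted* to it. Let $w(a)$ be the largest index of a term containing a non-zero class $a$, and put $Z(w)=\sum_ie^{-w_i}$. This number depends only on the filtration.

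A family $(w_0,\dots,w_m)$ of filtrations is *admissible* if
$$T(a_0,\dots,a_m)\ne0\quad\Longrightarrow\quad\sum_cw_c(a_c)\le0.$$
It is enough to check this on adapted bases.

**Proposition 7.1.** – *There is a filtration $w$ of $H$ by graded ideals defined over $\mathbf Q$ such that $(w,\dots,w)$ is admissible and $Z(w)\le\zeta_m^+(X)$.*

**Proof.** By Poincaré duality, in any frame, every basis vector occurs in some point of the support.

Take a frame and a measure $\pi$ on its support $\Phi$ which attain $\zeta_m^+(X)$. Entropy has infinite slope at $0$, so the marginals of $\pi$ vanish nowhere. Moving $\pi$ towards a point $i\in\Phi$ and differentiating gives
$$\sum_c\bigl(-\log\pi_c(i_c)-\operatorname{Ent}(\pi_c)\bigr)\le0 .$$
The weights $-\log\pi_c(\cdot)-\operatorname{Ent}(\pi_c)$ therefore form an admissible family, with $\prod_cZ(w_c)=\zeta_m^+(X)^{m+1}$.We now minimize $\prod_cZ(w_c)$ over all admissible families. Adding constants with sum $0$, we may require all the $Z(w_c)$ to have a common value, which is at most $b$. The weights are then at least $-\log b$ and, by the first remark, at most $m\log b$. Only finitely many supports are possible. The minimum is therefore attained, with common value $Z\le\zeta_m^+(X)$.

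The minimizing family with this normalization is unique. Indeed, given two of them, choose for each $c$ a basis adapted to both filtrations, and average the weights. The new family is admissible. By strict convexity of the exponential, it has a smaller product unless the two families coincide.

The minimizing family is consequently invariant under every operation which preserves admissibility and the numbers $Z(w_c)$.

- Multiplying the classes of degree $i$ by $\lambda^i$ rescales $T$. Hence the filtrations are graded.
- Automorphisms of $\mathbf C$ preserve the vanishing of $T$. Hence the filtrations are defined over $\mathbf Q$.
- On homogeneous classes, $T$ is symmetric up to sign. Hence the filtrations are all equal.
- If $y$ has positive degree, replacing $(a_0,a_1)$ by $(a_0(1+y),(1+y)^{-1}a_1)$ preserves $T$. Hence the terms of the filtration are ideals. ∎

### 8. The upper bound

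**Theorem 8.1.** – *If $X$ is simply connected and formal, then $w_m(X^N)\le\zeta_m^+(X)^N$ for all $N$.*

**Proof.** Take a homogeneous rational basis adapted to the filtration $w$ of proposition 7.1. Let $I\subset H^*(X^N,\mathbf Q)$ be spanned by the products $e_{i_1}\times\cdots\times e_{i_N}$ of positive total weight. It is a graded ideal. Its codimension is the number of products of total weight at most $0$, hence is at most $Z(w)^N$.

By admissibility, the integral vanishes on $I^{m+1}$. Since $I^{m+1}$ is an ideal, Poincaré duality gives $I^{m+1}=0$. The manifold $X^N$ is simply connected and formal, so proposition 6.3 applies. ∎

**Corollary 8.2.** – *Let $X$ be simply connected and formal. If the support $\Phi$ of some homogeneous frame is an antichain, then*
$$\lim_{N\to\infty}w_m(X^N)^{1/N}=\exp h(\Phi)=\zeta_m^+(X).$$

**Proof.** All points of $\Phi$ are extremal, so $\zeta_m^-\ge\exp h(\Phi)\ge\zeta_m^+$. Apply theorems 5.2 and 8.1. ∎

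By lemma 2.1, the hypothesis is preserved by products. For an arbitrary ring, the two bounds are close when $m$ is large.

**Corollary 8.3.** – *Let $X$ have rational cup length $\ell\le m+1$. Then*
$$\zeta_m^-(X)\ge\Bigl(\frac{m+1}\ell\Bigr)^{\ell/(m+1)}\qquad\text{and}\qquad\zeta_m^+(X)\le\Bigl(1+\frac bm\Bigr)m^{\ell/(m+1)} .$$
*If $X$ is simply connected and formal, every limit point of $\frac1N\log w_m(X^N)$ is therefore $\ell\log m/m+O(1/m)$.*

**Proof.** Use $m+1$ copies of one homogeneous basis, beginning with $1$ and adapted to the powers of the ideal $H^{>0}$. Let $j(i)$ be the exponent of the largest power containing $e_i$. Then $\sum_cj(i_c)\le\ell$ on the support, and (1.1) with $t=1/m$ gives the second inequality.

By Poincaré duality, some point of the support has exactly $\ell$ entries other than the unit class, and none has more. A maximal such point is extremal, and so are its permutations. Each marginal of the uniform measure on these permutations has entropy at least $\frac\ell{m+1}\log\frac{m+1}\ell$. ∎

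### 9. Examples

**Corollary 9.1.** – *Assume that $X$ has rational cup length at most $2$, and is either simply connected and formal, or of dimension at most $2$. Then*
$$\lim_{N\to\infty}w_m(X^N)^{1/N}=\min_{0<t\le1}\ \bigl(1+(b-2)t+t^2\bigr)\,t^{-2/(m+1)} .$$

**Proof.** Over $\mathbf C$, there is a homogeneous basis $1,u_1,\dots,u_{b-2},\omega$, with $\omega$ of top degree, such that $\int u_iu_k\ne0$ exactly when $i+k=b-1$. Use it $m+1$ times. The sum of the indices is constant on the support, which is therefore an antichain.

Let $j$ take the values $0$, $1$ and $2$ on $1$, the $u_i$ and $\omega$. Then $\sum_cj(i_c)=2$ on the support. At the minimizing $t$, with $Z=1+(b-2)t+t^2$, we have
$$\frac{(b-2)t+2t^2}{Z}=\frac2{m+1}.$$
Spread the mass $(m+1)t^2/Z$ evenly over the points containing $\omega$, and the mass $(m+1)(b-2)t/(2Z)$ evenly over the others. This is a probability measure with marginals $t^j/Z$. By (1.1), $\exp h(\Phi)$ is the stated minimum.

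Conclude by corollary 8.2 in the first case, and by theorem 5.2 and proposition 6.2 in the second. ∎

Simply connected closed manifolds of dimension at most $6$ are formal ([NM]). The corollary thus covers all simply connected manifolds of dimension $4$ or $5$.

For a sphere, the rate is $c_m=(m+1)\,m^{-m/(m+1)}$. A simply connected compact Lie group of rank $r$ is formal, and its cohomology is an exterior algebra on $r$ generators. It has the same support as $(S^3)^r$, so its rate is $c_m^r$ by corollary 8.2.

The manifolds $S^2\times S^2\times S^2$ and $\#^3(S^2\times S^4)$ have the same Betti numbers. For $m=2$, their rates are $27/4$ and $6.44\ldots$ respectively. In particular, proposition 6.2 is not sharp for the second one.

The last example uses a non-trivial valuation.

**Corollary 9.2.** – *Let $X$ be a simply connected $6$-manifold with $b_3=0$ and $b_2=\beta=2r+1$. Assume that, for some prime $p$ and some basis $v_{-r},\dots,v_r$ of $H^2(X,\mathbf Z)$, the integer $\int v_iv_jv_k$ is prime to $p$ exactly when $i+j+k=0$. Then*
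$$\lim_{N\to\infty}w_2(X^N)^{1/N}=\min_{0<t\le1}\ (1+\beta t+\beta t^2+t^3)/t .$$

**Proof.** The upper bound is proposition 6.2. For the lower bound, choose $\mathcal O$ with $p\in\mathfrak m$. Use the basis $1,v_i,v_i^*,\omega$, where $(v_i^*)$ is the dual basis in degree $4$ and $\int\omega=1$. Order it by the weights $0$, $K+i$, $2K-i$, $3K$, with $K$ large. The total weight is $3K$ wherever $T$ is a unit, so all these points are extremal.

Consider the $\beta$ triples $(i,\,i+r,\,-2i-r)$ for $-r\le i\le0$, and $(i,\,i-r-1,\,r+1-2i)$ for $1\le i\le r$. They have sum $0$, and each index occurs once in each position.

Let $t$ be the minimizer and put $Z=1+\beta t+\beta t^2+t^3$, so that $\beta t+2\beta t^2+3t^3=Z$. Spread evenly:

- the mass $\beta(t-t^2)/Z$ over these triples;
- the mass $3\beta t^2/Z$ over the permutations of the points $(1,v_i,v_i^*)$;
- the mass $3t^3/Z$ over the permutations of $(1,1,\omega)$.

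The marginals are $t^{\deg/2}/Z$, so (1.1) gives $\zeta_2^-(X)\ge Z/t$. Apply theorem 5.2. ∎

Six times any integral symmetric trilinear form is the cubic form of a simply connected $6$-manifold with $b_3=0$ ([W]). Taking $p\ge5$, we see that the forms in corollary 9.2 are Zariski dense. The limit is thus attained well beyond the rings with special structure, which suggests that the triangularity needed in proposition 4.1 is only a limitation of the proof.

**Conjecture** – *For every simply connected formal $X$ and every $m$, the sequence $w_m(X^N)^{1/N}$ tends to $\zeta_m^+(X)$.*
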